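# The logarithmic comparison theorem for reductive linear free divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granger, Mond, Nieto-Reyes and Schulze proved that the global logarithmic forms of a reductive linear free divisor compute the cohomology of its complement, and asked whether the comparison also holds locally. We prove that it does, and that every such divisor is strongly Euler homogeneous.

## 1. Introduction

Let $V$ be a finite-dimensional complex vector space, $\mathcal O$ its sheaf of holomorphic functions, and $D\subset V$ a reduced hypersurface. We write $\operatorname{Der}(-\log D)$ and $\Omega^\bullet(\log D)$ for Saito's logarithmic vector fields and forms [Sai].

**Definition 1.1.** $D$ is a *linear free divisor* if $\operatorname{Der}(-\log D)$ has an $\mathcal O$-basis of linear vector fields. It is *reductive* if the identity component of its stabilizer in $GL(V)$ is reductive.

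**Definition 1.2.** The *logarithmic comparison theorem* (LCT) holds for $D$ if $\Omega^\bullet(\log D)\hookrightarrow\Omega^\bullet(*D)$ is a quasi-isomorphism. $D$ is *strongly Euler homogeneous* if at each $p\in D$ there are a reduced local equation $f$ and a vector field $\delta$ with $\delta(p)=0$ and $\delta f=f$.

The main theorem of [GMNS] is the isomorphism
$$H^*\big(\Gamma(V,\Omega^\bullet(\log D))\big)\cong H^*(V\smallsetminus D;\mathbb C)\tag{1.1}$$
for reductive linear free divisors. Whether reductivity implies LCT is left open there. Our main result answers this question.

**Theorem 1.3.** *Let $D=\{f=0\}$ be a reductive linear free divisor.*

1. *For each integer $j\ge0$, the inclusion $f^{-j}\Omega^\bullet(\log D)\subset f^{-j-1}\Omega^\bullet(\log D)$ is a homotopy equivalence of complexes of sheaves. In particular LCT holds, and (1.1) remains true with $V$ replaced by any Stein open subset.*
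2. *$D$ is strongly Euler homogeneous.*

LCT was known for locally quasihomogeneous free divisors [CMN] and for locally weakly quasihomogeneous ones [Nar]. Granger and Schulze showed that it is equivalent to strong Euler homogeneity for Koszul free reductive linear free divisors [GS]. Granger, Mond and Schulze proved strong Euler homogeneity for linear free divisors coming from quivers, and LCT for tame quivers [GMS]. Without reductivity both properties can fail in dimension five [dV]. For general free divisors, LCT does not imply strong Euler homogeneity [LC].

Section 2 reduces Theorem 1.3 to a statement on invariant differential operators. Section 3 transports that statement along castling transformations [SK], adapting the reflection functors of [Nak, BL]; compare also [Lor]. Section 4 records what freeness implies once no further castling is possible. Section 5 deduces an inequality for weights, of the kind studied in [GW, BK]. Section 6 concludes by Teleman's method [Tel] and a vanishing theorem of McGerty and Nevins [MN].

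## 2. Invariant differential operators and logarithmic forms

Let a connected reductive group $G$ act linearly on $V$. Let $\mathcal W$ be the Weyl algebra of $V$, and let $\delta_X$ be the vector field $v\mapsto Xv$ for $X\in\mathfrak g$. For a rational character $\theta$ put
$$I_\theta=\sum_X\mathcal W\big(\delta_X+\tfrac12\operatorname{tr}_VX-\theta(X)\big),\qquad \mathcal A_\theta=(\mathcal W/I_\theta)^G=\mathcal W^G/I_\theta^G .$$
On $\mathbb V=V\oplus V^*$ we have the moment map $\mu(v,\xi)(X)=\xi(Xv)$. Stability with respect to $\theta$ is taken as in [Kin, Hos], with stable points having finite stabilizer.

Suppose that $G$ is the group of a reductive linear free divisor. Then $V\smallsetminus D$ is an orbit with finite stabilizers [GMNS], and $\delta_Xf=\operatorname{tr}_V(X)f$.

**Theorem 2.1.** *In this situation let $\theta=(j+\frac12)\operatorname{tr}_V$, with $j\ge 0$ an integer. Then*

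(∗) *$\mathcal A_\theta=\mathbb C$, and the $\theta$-semistable points of $\mu^{-1}(0)$ form a single orbit.*

*Proof of Theorem 1.3, assuming Theorem 2.1.* The complex $f^{-j}\Omega^\bullet(\log D)$ is the Chevalley–Eilenberg complex $C_j=\mathcal O\otimes\Lambda^\bullet\mathfrak g^*$ for the operators $\delta_X-j\operatorname{tr}X$. The inclusion $C_j\to C_{j+1}$ is multiplication by $f$.

Take coordinates that are unitary for a maximal compact subgroup. Then $f^*=\bar f(\partial)$ has the character opposite to that of $f$, so it is a chain map $C_{j+1}\to C_j$. Moreover $f^*f^{j+1}=b_jf^j$, where $b_j=\|f^{j+1}\|^2/\|f^j\|^2>0$ in the Fock norm. By (∗),
$$f^*f-b_j\in I^G_{(j+1/2)\operatorname{tr}},\qquad ff^*-b_j\in I^G_{(j+3/2)\operatorname{tr}}.$$

Any $a\in I^G_{(j+1/2)\operatorname{tr}}$ can be written as $\sum a_i(\delta_{X_i}-j\operatorname{tr}X_i)$ with $\sum a_i\otimes X_i$ invariant. For $h=\sum a_i\iota_{X_i}$, Cartan's formula gives $dh+hd=a$ on $C_j$: by invariance, the terms $[d,a_i]\iota_{X_i}$ cancel the coadjoint terms. Thus $f^*/b_j$ is a homotopy inverse of $f$. The union of the complexes $f^{-j}\Omega^\bullet(\log D)$ is $\Omega^\bullet(*D)$, and (1) follows.

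Hyperkähler rotation and the Kempf–Ness theorem identify the closed orbits in the semistable part of $\mu^{-1}(0)$ with the closed orbits in $\mu^{-1}(\operatorname{tr}_V)$. So the latter fibre has one closed orbit, and is connected. The graph of $d\log f$ is its open subset $f\neq0$. This graph is also closed, since $f(v)\bar f(\xi)$ is a nonzero constant on it [SK, §4].

Hence, for $p\in D$, no $\xi$ satisfies $\xi(Xp)=\operatorname{tr}X$ for all $X$. So some $X$ has $Xp=0$ and $\operatorname{tr}X=1$, which proves (2). ∎

## 3. Castling transformations

**Definition 3.1.** A *model* is a quadruple $(G,V,\theta,x)$ with the following properties.

- $V$ is a sum of irreducible *summands* $V_i$. The group $G$ is the product of the torus scaling them independently and of simply connected simple *factors*, and $\dim G=\dim V$.
- $x\in\mu^{-1}(0)$ is $\theta$-stable.
- $\mathcal W/I_\theta$ has a simple quotient $P$ whose characteristic variety contains $x$.

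Up to isogeny, the data of Theorem 2.1 give a model, with $x=(p,0)$, $p\notin D$, and $P=\mathcal Wf^j=\mathbb C[V]$. Indeed, the scalings of the summands commute with $G$ and therefore preserve $D$, as observed in [GMS].

Replacing a summand by its dual, that is, making a partial Fourier transform, preserves $\mathbb V$, $\mu$ and $I_\theta$. It also preserves the characteristic variety of $P$, because the left ideal defining $P$ is homogeneous for the torus.

The orbit $Gx$ is Lagrangian. So if a model is a direct product, then $\dim G=\dim V$ holds for each part.

Let $\dim E=m\ge n=\dim F$. Let $z_I$ and $\partial_I$ be the maximal minors of the matrices of coordinates and of derivatives on $\operatorname{Hom}(E,F)$, and let $N$ be the locus where all $z_I$ vanish. An element $u$ of a module over this Weyl algebra has *weight* $k$ if $\delta_Xu=k\operatorname{tr}_F(X)u$ for all $X\in\mathfrak{gl}(F)$.

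**Lemma 3.2.** *Let $u$ have weight $k$.*

1. *If $u\ne0$ is supported on $N$, then $k\in\mathbb Z$ and $k<n-m$.*
2. *If $k\in\mathbb Z$ and $-n<k\le n-m$, then every $\partial_Iu$ is supported on $N$.*

*Proof.* We use the Capelli identities [HU].

(1) Multiplying $u$ by minors raises its weight, so we may assume that all $z_Iu$ vanish. The operator $\sum\partial_Iz_I$ acts on $u$ by $\prod_{i=0}^{n-1}(k+m-i)$, so this product is zero.

(2) The operator $\partial_I$ induces a differential operator $\mathcal O(k)\to\mathcal O(k-1)$ on the Grassmannian, and it suffices to show that this is zero. Write the coordinate matrix as $(Z,Y)$ with $z_I=\det Z$, and test on $z_I^k\varphi(Z^{-1}Y)$ for polynomials $\varphi$. As functions of $Z$, these are sums of matrix coefficients with highest weights $\lambda$ satisfying $\lambda_1=\dots=\lambda_{2n-m}=k$. On them $z_I\partial_I$ acts by $\prod(\lambda_i+n-i)=0$. ∎

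Call a factor *standard* if it is $SL(F)$ and only $F$, $F^*$ and trivial modules occur in $V$. Its *multiplicity* is the total number of copies of $F$ and $F^*$. A model is *terminal* if every standard factor $SL_n$ has multiplicity at least $2n$.

**Proposition 3.3.** *Every non-terminal model can be transformed into a model of smaller dimension, so that* (∗) *for the new model implies* (∗) *for the old one.*

*Proof.* After Fourier transforms we have $V=\operatorname{Hom}(E,F)\oplus V''$ and $\mathfrak g=\mathfrak{gl}(F)\oplus\mathfrak g''$, with $m<2n$ and $\theta|_{\mathfrak{gl}(F)}=\zeta\operatorname{tr}_F$, $\zeta\ge0$.

Let $p:E\to F$ and $\xi:F\to E$ be the components of $x$, so that $p\xi=0$. By the Hilbert–Mumford criterion $p$ is surjective. If $\zeta$ were zero, $\xi$ would also be injective, contradicting $m<2n$. Thus $\zeta>0$, and the generator $u$ of $P$ has weight $k=\zeta-m/2>-n$.

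We claim that $k$ is not an integer below $n-m$. Suppose it is. Since $P$ is simple and its support contains the base point of $x$, no nonzero element of $P$ is supported on $N$. Choose $J$ with $z_Ju\neq0$, and write $u=az_Ju$ with $a$ invariant under $SL(F)$ and lowering weights by one. The first fundamental theorem of invariant theory gives $a\in\sum\mathcal W\partial_I$. Lemma 3.2(2), applied to $z_Ju$, then gives $u=0$, a contradiction.

Now put
$$V'=\operatorname{Hom}(F',E)\oplus V'',\qquad \mathfrak g'=\mathfrak{gl}(F')\oplus\mathfrak g'',\qquad \dim F'=m-n .$$
Obtain $\theta'$ from $\theta$ by substituting $\operatorname{tr}_E-\operatorname{tr}_{F'}$ for $\operatorname{tr}_F$. The same substitution takes $\operatorname{tr}_V$ to $\operatorname{tr}_{V'}$.

The maximal rank loci in $V$ and $V'$ have the same quotient $\mathrm{Gr}\times V''$. The semistable Hamiltonian reductions by $GL(F)$ and $GL(F')$ are both $T^*(\mathrm{Gr}\times V'')$, with the same linearization. Taking quotients in stages therefore matches the semistable orbits and the stable orbits in the two zero fibres. This defines $x'$. If $F'=0$, finiteness of the stabilizer shows that no torus or factor is left acting trivially.

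Let $R$ and $R'$ be the quantum reductions, at weight $k$, of the Weyl algebras of $\operatorname{Hom}(E,F)$ and $\operatorname{Hom}(F',E)$. By the first fundamental theorem both are generated by $\mathfrak{gl}(E)$. Both map to the $k$-twisted differential operators on $\mathrm{Gr}$. Both maps are injective by Lemma 3.2(1): for $R$ by the claim, and for $R'$ because $k>-n$. So $R=R'$, and reduction in stages gives $\mathcal A_\theta\cong\mathcal A_{\theta'}$.

Finally, transport $(P,u)$ through $\mathrm{Gr}\times V''$ to the maximal rank locus in $V'$. Let $P'$ be the module of sections generated by $u$ over the Weyl algebra of $V'$. A proper quotient of $P'$ is supported off that locus, so it is zero by Lemma 3.2(1). Hence $P'$ is simple, and its characteristic variety contains $x'$. ∎

It remains to prove (∗) for a terminal model obtained from $D$. We fix one.

## 4. Reduced actions

### 4.1. Generalities

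**Definition 4.1.** An action of an algebraic group $H$ on a smooth variety $X$ of the same dimension is *reduced* if its *discriminant*, the determinant of $\mathfrak h\otimes\mathcal O_X\to T_X$, is generically nonzero and has reduced divisor.

**Lemma 4.2.** *Let $H$ act reducedly on $X$.*

1. *For a dominant equivariant map $X\to Y$, the stabilizer of a generic point of $Y$ acts reducedly on the fibre.*
2. *A semisimple subgroup preserving a volume form has finite stabilizers outside codimension two.*
3. *If the action is linear, every endomorphism commuting with $\mathfrak h$ lies in $\mathfrak h$.*

*Proof.* (1) Over the open orbit of $Y$ the map is a homogeneous fibration, and the discriminant restricts to that of the fibre.

(2) At a smooth point $y$ of the divisor, $\mathfrak h_y$ is a line and the tangent space of the divisor is $\mathfrak h/\mathfrak h_y$. Reducedness says that $\mathfrak h_y$ acts nontrivially on the normal line. So a generator of $\mathfrak h_y$ cannot have trace zero on both $T_yX$ and $\mathfrak h$.

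(3) Such an endomorphism is tangent to the complement of the open orbit, and Saito's criterion applies. ∎

**Proposition 4.3.** *For $n\geq4$, no subgroup of $GL_n$ acts reducedly on the variety $\Omega$ of skew forms of maximal rank on $\mathbb C^n$.*

*Proof.* Suppose that a connected group $K$ does. Fibring over the kernel line, we may assume that $n$ is even.

We pass to the horospherical contraction [Pop]. Let $\Omega_0=GL_n/[Q,Q]$, where $Q$ is a parabolic subgroup with Levi factor $GL_2^{n/2}$. The rings $\mathbb C[\Omega]$ and $\mathbb C[\Omega_0]$ are factorial. They are isomorphic as $GL_n$-modules, since each contains every highest weight $(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$ once and no others.

So the same characters of $K$ occur in both rings, each at most once. It follows that $K$ has an open orbit on $\Omega_0$. On either variety, the monoid of these characters modulo units is free on the invariant prime divisors. Both varieties have invariant volume forms, so the two discriminants have the same character. Hence $K$ acts reducedly on $\Omega_0$.

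Merge two adjacent blocks of $Q$ and apply Lemma 4.2(1). We obtain a connected five-dimensional group $H\subset SL_4$ acting reducedly on the punctured cone over $\mathrm{Gr}(2,4)$. Its discriminant $\Delta$ has degree four.

Suppose that $\mathfrak h\supset\mathfrak{sl}_2$. If $\mathbb C^4$ decomposes as $2+1+1$ or $2+2$, then $\Lambda^2\mathbb C^4$ is $2+2+1+1$ or $3+1+1+1$. Both contradict Lemma 4.2(2). In the cases $3+1$ and $4$, the algebra $\mathfrak{sl}_4$ has no two-dimensional submodule to serve as the radical of $\mathfrak h$.

So $H=TU$, with $T$ diagonal and $U$ unipotent and upper triangular. The number of prime factors of $\Delta$ is $\dim T$. One of them is a Plücker coordinate $p$, so $\dim T\geq2$.

On the chart $\{p=1\}$, with coordinates $a,b,c,d$, the stabilizer of $p$ acts by affine maps with discriminant $\Delta|_{p=1}$. It contains at most a line of translations, since otherwise $p^2$ divides $\Delta$. The remaining root vectors act as
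$$n_1=a\partial_b+c\partial_d,\qquad n_2=a\partial_c+b\partial_d .$$

If $\dim T=2$, then $\mathfrak u=\langle\partial_d,n_1+\tau_1,n_2+\tau_2\rangle$ with translations $\tau_i$. Closure under brackets gives $\tau_i(a)=0$. So the second prime factor is also linear, and $\Delta$ is not reduced.

If $\dim T=3$, then up to symmetry $\mathfrak u$ is $\langle n_1,n_2\rangle$, $\langle n_1,\partial_d\rangle$ or $\langle n_1,\partial_b\rangle$. The discriminants are $0$, $a^2c$ and $ac^2$, and none is reduced. ∎

### 4.2. Non-standard factors

Let $S$ be a non-standard factor of the terminal model. Castling has never touched $S$. A summand on which $S$ acts has the form $A\otimes B$, with $A$ an irreducible $S$-module; its *type* is $(a,b)=(\dim A,\dim B)$.

Group these summands into *classes* having the same $A$ up to duality. Classes are taken maximal unless we say otherwise, and each is denoted by its module $A$. Its multiplicity $m_A$ is the sum of the numbers $b$.

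Replacing $S$ by $\hat S=\prod_AGL(A)$ enlarges $G$ to a group $\hat G$. Let $K\subset\hat S$ be the projection of the connected stabilizer of $x$, and let $K_A$ be its image in $GL(A)$.

**Proposition 4.4.** *The orbit $\hat Gx$ is Lagrangian and lies in the zero fibre of the moment map of $\hat G$. The group $S$ acts reducedly on $\hat S/K$. The same holds for a product $S$ of non-standard factors.*

*Proof.* Fourier transforms and castling are $\hat S$-equivariant. They preserve $K$ and the first assertion. (For a summand deleted on the way, add its own factor $GL(A)$ to $\hat S$; this factor lies in $K$ and can be dropped.)

We may therefore work in the original model, where $x=(p,0)$ and $\hat Gp$ is open in $V$. There $G/S$ acts transitively, with finite stabilizers, on the fibres of $\hat G/\hat G_p^\circ\to\hat S/K$. So the discriminant of $S$ pulls back to $f$. ∎

The component of $x$ in the class $A$ is a pair of maps $p:\mathbb C^{m_A}\to A$ and $\xi:A\to\mathbb C^{m_A}$ with $p\xi=0$. Put $k_A=\operatorname{rk}p$, $l_A=\operatorname{rk}\xi$ and $c_A=k_A+l_A$. Then
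$$1\le c_A\le m_A .$$

The group $K$ preserves $U_A=\operatorname{im}p\subset A$ and $U_A'=\operatorname{im}\xi^*\subset A^*$. It contains the centre of $\hat S$ and the subgroup $K_0$ fixing all these subspaces pointwise.

We call $\hat S/K_0$ the variety of *frames*. A frame consists of $k_A$ independent vectors and $l_A$ independent covectors for each class, with prescribed pairings. The group $K_1=K/K_0\subset\prod GL(U_A)\times GL(U'_A)$ acts by change of basis, and $S\times K_1$ acts reducedly on frames.

If $A$ carries a nondegenerate quadratic form and $c_A<a$, a generic frame spans a nondegenerate subspace $W$ of dimension $c_A$, and every such subspace occurs. We shall use the following fact.

**(O)** *A group of isometries preserving a proper orthogonal decomposition has no open orbit on $\mathrm{Gr}(c,A)$ for $0<c<a$. A group of isometries commuting with a skew $e$ satisfying $e^2=-1$ has none for $2\le c\le a-2$.*

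Indeed, let $\pi$ be the orthogonal projection onto $W$. The invariant $\operatorname{tr}(e\pi)$, for $e$ the projection onto one summand, is nonconstant in the first case. The invariant $\operatorname{tr}(e\pi e\pi)$ is nonconstant in the second.

**Lemma 4.5.** *The following restrictions hold.*

**(R1)** *$S$ has an open orbit on the product of the $GL(A)$-orbits of the pairs $(U_A,U'_A)$. In particular, summing over the classes with $c_A\le a$,*
$$\textstyle\sum\big(c_A(a-c_A)+k_Al_A\big)\le\dim S .$$

**(R2)** *$S$ has finite stabilizers on frames outside codimension two. In particular, let $F$ be a class, and let $H\subset S$ fix a generic frame of the other classes. Then none of the following occurs:*

- *(i) $c_F\le2$, and $H$ contains the transvections along $v(t)\otimes\varphi(t)$, where $[v(t)]$ and $[\varphi(t)]$ are nonconstant maps from a complete curve;*
- *(ii) $c_F=1$, and $H\supset Sp_{2d}$ with $F=(\mathbb C^{2d})^{\oplus 2d}$;*
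- *(iii) $H\supset SL_3$, and the frame of $F$ involves at most two vectors and two covectors of $\mathbb C^3$.*

**(R3)** *$S$ is not $Sp_n$, $n\ge4$, with $\mathbb C^n$ as its only class. If $S=SL_n$ with $n\geq4$ and $A=\Lambda^2\mathbb C^n$, then $c_A\ge2$, and every summand of this class has $b\ge2$.*

**(R4)** *Suppose that the classes are $A$ and $F$, with $k_Fl_F=0$ and $c_F<\dim F$. Then the connected generic stabilizer of $S$ on $GL(A)/K_A$ is not contained in $SL(F_+)\times SL(F_-)$ for any proper decomposition $F=F_+\oplus F_-$.*

**(R5)** *Suppose that $A$ is orthogonal with $5\le c_A<a$, and that all other classes $A'$ have $c_{A'}=1$. Let $H$ be the connected generic stabilizer on $\mathrm{Gr}(c_A,A)\times\prod\mathbb P(A')$. If $0<\dim H<\binom{c_A}2-1$, then $H$ preserves no non-isotropic line of $W$.*

*Proof.* (R1) follows from Proposition 4.4, and the first statement of (R2) from Lemma 4.2(2).

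In (i), a generic first member of the frame is fixed for some $t$, and fixing the second is one condition. In (ii), a transvection fixes the $2d$ vectors when their determinant vanishes. In (iii), a transvection fixes the frame when the $2\times2$ matrix of pairings is singular.

(R3) In the symplectic case $K$ would act reducedly on $Sp_n\backslash GL_n$. If a class $\Lambda^2$, maximal or not, has $c_A=1$, then $\hat S/K=\mathbb P(A)\times X$. The generic stabilizer of $X$, together with the scalars, then acts reducedly on $A$. Both conclusions contradict Proposition 4.3.

(R4) The stabilizer in $S\times K_1$ of a generic frame of $A$ acts linearly and reducedly on $F^{c_F}$ or its dual, since dependent tuples have codimension at least two. The projection onto $F_+$ would commute with its Lie algebra without belonging to it. This contradicts Lemma 4.2(3).

(R5) Otherwise (O) forces $k_Al_A=0$ and forces $K_1$ to act irreducibly on $W$. Its image has codimension $\dim H$ in $GL(W)$. But a proper connected irreducible subgroup of $SL_c$ has dimension at most $c(c+1)/2$. ∎

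## 5. An inequality for weights

Let $\beta$ be a real cocharacter of a maximal torus. For a module $M$, let $\|M\|$ be the sum of the absolute values of the weights of $\beta$ on $M$. Put
$$\varepsilon(\beta)=\|V\|-\|\mathfrak g\| .$$
Two cocharacters are *disjoint* if no summand, and no simple ideal of $\mathfrak g$, is moved by both. Let $w_0$ be the longest element of the Weyl group.

**Proposition 5.1.** *In the terminal model $\varepsilon\ge0$. There are finitely many mutually disjoint pairs of independent dominant cocharacters $\beta_j^+$ and $\beta_j^-=-w_0\beta_j^+$ with the following properties.*

1. *$\varepsilon(\beta_j^\pm)=0$. Each root and each weight of $V$ takes values in $\{0,\pm1\}$ on $\beta_j^\pm$, and never takes opposite signs on the two.*
2. *Each dominant zero of $\varepsilon$ has the form $\beta_0+\sum(s_j\beta_j^++t_j\beta_j^-)$, with $s_j,t_j\geq0$ and with $\beta_0\in[\mathfrak g,\mathfrak g]$ disjoint from all the pairs.*

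We prove this by distributing each $\|V_i\|$ among the factors acting on $V_i$.

### 5.1. Shares

Let $p(t)$ and $q(t)$ count the weights of $A$ and of $B^*$ that exceed $t$. Then
$$\|A\otimes B\|=\int\big(p(b-q)+q(a-p)\big)dt,\qquad\|\mathfrak{gl}A\|=\int2p(a-p)\,dt,$$
and therefore
$$\|A\otimes B\|=\frac b{2a}\|\mathfrak{gl}A\|+\frac a{2b}\|\mathfrak{gl}B\|+\frac1{ab}\int(pb-qa)^2dt.\tag{5.1}$$
If the last term vanishes, then $\beta$ has trace zero on $A\otimes B$.

The *ordinary share* of a factor $S$ in a summand $A\otimes B$ is $\min(1,b/2a)\|\mathfrak{gl}A\|$.

**Lemma 5.2.** *$\|V_i\|$ is at least the sum of its ordinary shares. Equality implies $\operatorname{tr}_{V_i}\beta=0$, unless $V_i=\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$ and $\beta$ is nonzero on all three factors.*

*Proof.* For at most two tensor factors this is (5.1).

Take three tensor factors $A_1,A_2,A$ of dimensions $a_1\le a_2\le a$, and put $B=A_1\otimes A_2$ and $N_i=\|\mathfrak{gl}A_i\|$. Separating the diagonal weights gives
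$$\|\mathfrak{gl}B\|\ge a_2N_1+a_1^2N_2,\qquad\|\mathfrak{gl}B\|\ge a_2^2N_1+a_1N_2 .$$
By (5.1) it suffices to have $\frac a{2b}\|\mathfrak{gl}B\|\ge N_1+N_2$. The average of the two bounds gives this when $a(a_1+1)\ge4a_2$. The first bound gives it when $a_1=2$ and $a\geq4$.

Only the dimensions $(2,a,a)$ with $a=2,3$ remain. Let $\pm y$ be the weights on $\mathbb C^2$, and let $z$ be the mean weight on $V_i$. Apply (5.1) to both copies of $A_2\otimes A$ and use $(p-q)^2\ge|p-q|$. This gives
$$\|V_i\|\ge\|\mathfrak{gl}A_2\|+\|\mathfrak{gl}A\|+2a\max(|y|,|z|),$$
which suffices since $\|\mathfrak{gl}_2\|=4|y|$.

With four or more tensor factors, merge the two smallest and use induction. The merged factor receives at least $\frac12\|\mathfrak{gl}(A_1\otimes A_2)\|\ge N_1+N_2$. ∎

In each summand choose a tensor factor of largest dimension as its *leader*. For $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$ choose one whose group also acts on another summand; one exists because $8\ne10$. Give every other factor its ordinary share, and give the remainder to the leader.

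The *balance* $\delta_S$ is the sum of the shares of $S$, minus $\|\mathfrak s\|$. Then $\varepsilon$ is the sum of all balances and of the norms of the one-dimensional summands.

Call $S$ *settled* if always $\delta_S\ge0$, and if $\delta_S=0$ forces trace zero on the summands that $S$ leads. By Lemma 5.2, either of the following conditions suffices:

- the ordinary shares of $S$ add up to at least $\|\mathfrak s\|$;
- $\delta_S>0$ whenever the component $\beta_S$ is nonzero.

Standard factors are settled because the model is terminal. From now on, numerical values of shares are multiples of $\|\mathfrak s\|$, and strict inequalities assume $\beta_S\ne0$.

Let $w_1\ge\dots\ge w_a$ be the weights on $A$. Put $g_i=w_i-w_{a+1-i}$ for $i\le a/2$, and $\nu(A)=\sum g_i$. Every summand $A\otimes B$ gives $S$ at least $\nu(A)$. For $b=1$ this is the triangle inequality, and for $b\geq2$ it follows from $\|\mathfrak{gl}A\|\ge a\,\nu(A)$.

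If $B$ receives $\tau\|\mathfrak{gl}B\|$, the remainder is at least $\sum(\phi(i)-\phi(i-1))g_i$, where
$$\phi(p)=\min_q\big(p(b-q)+q(a-p)-2\tau q(b-q)\big).$$
In all the cases we need, $\phi(0)=0$, and the other values are as follows.

| type | $\tau$ | $\phi(p)$ for $1\le p\le a/2$ |
|---|---|---|
| $(a,2)$, $a\ge4$ | $1$ | $\min(2p,\,a-2)$ |
| $(a,3)$, $a\ge6$ | $1$ | $\min(3p,\,p+a-4)$ |
| $(10,4)$ | $1$ | $4,8,10,12,12$ |
| $(10,3)$ | $2/3$ | $3,6,9,34/3,37/3$ |
| $(5,3)$ | $3/4$ | $3,4$ |
| $(4,3)$ | $1/2$ | $3,4$ |
| $(3,2)$ | $1/2$ | $2$ |

The first two rows, together with the ordinary share for $b\ge4$, show that
$$\text{a class with }a\ge6\text{ and }m_A\ge2\text{ gives at least }2\textstyle\sum_{i\le a/2-1}g_i.\tag{5.2}$$

Let $r$ be the least rank of a root vector on $A$. Each root occurs at least $r$ times in $\mathfrak{gl}A$, so $\|\mathfrak{gl}A\|\ge r\|\mathfrak s\|$. We have $r=1$ only for the standard modules of $SL_n$ and $Sp_n$. For all other classes we may therefore assume that $m_A<a$, and that $m_A<a/2$ when $r\ge4$.

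By (R1), $S$ then has an open orbit on a nontrivial Grassmannian of $A$. The classification in [SK, §7] leaves the following modules:

- for $SL_n$: $\mathbb C^n$, $S^2$, $\Lambda^2$, $\Lambda^3$ ($n=6,7,8$) and $S^3$ ($n=2$);
- for $Sp_n$: $\mathbb C^n$, $\mathbb C^5$ ($n=4$) and $\Lambda^3_0$ ($n=6$);
- for $Spin_n$, $n\geq7$: the vector module, and the (half-)spin modules for $n\le12$ and $n=14$;
- the smallest modules of $G_2$, $E_6$ and $E_7$.

Here $r\ge4$ for $\Lambda^2$ with $n\ge6$, for $\Lambda^3$ and $\Lambda_0^3$, for spinors with $n\geq9$, and for $E_6$ and $E_7$. The generic stabilizers used below are also taken from [SK].

### 5.2. Exceptional, orthogonal and symplectic factors

For $A=\mathbb C^n$, comparison of weights gives
$$\|\mathfrak{gl}A\|=2\|\mathfrak{so}_n\|+2\|A\|,\qquad\|\mathfrak{so}_n\|\le(n-2)\|A\|$$
in the orthogonal case, and
$$\|\mathfrak{gl}A\|=2\|\mathfrak{sp}_n\|-2\|A\|,\qquad\|\mathfrak{sp}_n\|\ge(\tfrac n2+1)\|A\|$$
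in the symplectic case. So each unit of multiplicity contributes at least $\frac{n-1}{n(n-2)}$, respectively $\frac1{n+2}$, to the ordinary shares. Using $\mathfrak{so}_8=\mathfrak{so}_7\oplus\mathbb C^7$ and $\mathfrak{so}_7=\mathfrak g_2\oplus\mathbb C^7$, we get $7/40$ for the spin module of $Spin_7$ and $3/14$ for $G_2$.

**Exceptional groups.** For $G_2$, multiplicity five settles $S$. Otherwise (R1) gives $c\le2$, and $SL_2$ fixes the frame. For $E_6$, (R1) gives $c\le3$, and $F_4$ has infinite stabilizers on $26+26$. For $E_7$ it gives $c\le2$, and $112<133$. All three contradict (R2).

**Spin groups, $n\geq7$.** We use the subscript $v$ for vectors, and $s$ for all spinors together. We may assume that $m_v\le n-2$, so that spinors occur by (R2).

- *$n=7$.* Total multiplicity six settles $S$, so let $c_v+c_s\le5$. If $c_s=1$, the stabilizer $G_2$ forces $c_v\le2$, contradicting (R2). The value $c_s=4$ violates (R1). For $c_s=2,3,5$ the stabilizer splits $\mathbb C^7$ as $1+6$ or $3+4$, so $c_v=0$ by (O). Then (R2) excludes $c_s\le3$. For $c_s=5$ the stabilizer is $SO_4$, with $W=4+1$, contradicting (R5).

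- *$n=8$.* Total multiplicity seven in the three orthogonal classes settles $S$. Otherwise at most one class has $c\ge2$: use (O) if one of two such values is $2$, and (R1) if both are $3$. If all three classes occur, (R1) gives $c\le2$, and $SL_2\subset G_2$ fixes the frame. If two occur, the stabilizer $Spin_7$ of the single vector reduces us to the previous case with $c_v=0$. A single class violates (R2).

- *$n=9,11,14$.* (R1) gives $c_s=1$. The stabilizers $Spin_7$, $SL_5$ and $G_2\times G_2$ split the vector module orthogonally. So $c_v=0$, contradicting (R2).

- *$n=12$.* (R1) gives either $c_s=2$ and $c_v=0$, or $c_s=1$. In the second case the stabilizer $SL_6$ and (O) give $c_v\le1$. In both cases the frames have dimension less than $66$, contradicting (R2).

- *$n=10$.* (R1) gives $c_s\le3$, with $c_v=0$ if $c_s=3$. Two spinors determine a nondegenerate subspace of $\mathbb C^{10}$, of dimension three for equal chiralities and two for opposite ones. So $c_v=0$ also when $c_s=2$. Any three spinors are fixed by a group of positive dimension, generically containing $SL_2\subset G_2$. Hence $c_s=1$.

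  Now (R2)(ii), with $Sp_4=Spin_5$, excludes $c_v\le5$. For $c_v=6,7$, the null vector defined by the spinor projects to a non-isotropic vector of $W$, and $\dim H=6,9$. This contradicts (R5). Finally, $m_v=8$ gives $\frac9{10}+\frac18>1$.

**Symplectic groups.** Write $F=\mathbb C^n$. By (R3), only two cases remain.

- *$Sp_6$ with $A=\Lambda^3_0$.* For $\beta_S=(z_1\ge z_2\ge z_3\geq0)$ we have
$$\nu(A)\ge\|F\|+8z_1>\|F\|+4z_1+2z_2=\tfrac12\|\mathfrak s\|.$$
So $m_F\ge4$ settles $S$. Otherwise (R1) gives $c_A=1$, $c_F\le2$ and $k_Fl_F=0$. The stabilizer $SL_3$ then contradicts (R2)(iii).

- *$Sp_4$ with $A=\mathbb C^5$.* The ordinary shares are at least $\frac4{15}m_A+\frac16m_F$, so let $m_A\le3$. Then $F$ occurs by (R2). Since $\nu(F)\ge\frac14$, the case $m_A=3$ is settled.

  Let $m_A\le2$. A generic plane in $F$ determines a generic line in $A$, so by (O) the group $K$ preserves no plane in $F$. This gives $c_F\ge3$: use (R2)(i) if $c_A=1$, and (R2)(ii) with (R1) if $c_A=2$. Thus $m_A=2$ is settled.

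  For $m_A=1$ the stabilizer is $SL_2\times SL_2$, so (R4) gives $m_F\ge4$. Also $\nu(A)\geq\frac13$. Equality forces the middle weight of this summand, and hence its trace, to vanish. So $S$ is settled.

### 5.3. Special linear factors

Let $S=SL(F)$ with $\dim F=n$. Let $z_1\geq\dots\geq z_n$ be the weights on $F$, and put $u_i=z_i-z_{n+1-i}$ and $\nu=\nu(F)$. Then
$$\|\mathfrak s\|=2\sum_{i\le n/2}(n+1-2i)u_i,\qquad n\nu\le\|\mathfrak s\|\le2(n-1)\nu .$$

Pair the weight $z_i+z_j$ with $z_{n+1-i}+z_{n+1-j}$ whenever $i+j\le n$. The differences add up to $\frac12\|\mathfrak s\|+\nu$ for $S^2$, and to $\frac12\|\mathfrak s\|-\nu$ for $\Lambda^2$. By (R3) and (5.2), a class $\Lambda^2$ with $n\geq4$ gives at least $\|\mathfrak s\|-2\nu$.

For $\Lambda^3\mathbb C^6$, absorb the central shift into the $z_i$. Pair the triples $123,124,125,126,134,135,234$ with their complements, and apply the triangle inequality to the other three complementary pairs. This gives
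$$\|\Lambda^3\mathbb C^6\|\ge\tfrac12\|\mathfrak{gl}_6\|+3\,|z_1+\dots+z_6|.\tag{5.3}$$
Summing (5.3) over six-element subsets gives $4\|\Lambda^3\mathbb C^7\|\ge\frac52\|\mathfrak s\|+3\nu$. Hence $\nu(\Lambda^3\mathbb C^7)\ge\frac{11}{16}$. Summing again gives $\nu(\Lambda^3\mathbb C^8)\geq\frac{33}{40}$.

The class $S^3\mathbb C^2$ has ordinary share at least $5/4$. The bounds above show that any two different classes other than $F$ settle $S$. So suppose that there is just one such class, $A$.

**The class $S^2$.** If $m_A\ge2$, then $S$ is settled by (5.2), or by the orthogonal bound when $n=2$. If $m_A=1$, then (R2) gives $m_F\geq n-1$. The total is then at least $\frac12\|\mathfrak s\|+\nu+\frac{n-1}{2n}\|\mathfrak s\|>\|\mathfrak s\|$.

**The class $\Lambda^3$.** Here $c_A=1$ by (R1), and $F$ occurs by (R2).

For $n=8$ the stabilizer $PGL_3$ has no open orbit on a nontrivial Grassmannian of $F=\mathfrak{sl}_3$. So $m_F\ge8$. For $n=7$ the stabilizer is $G_2$, so $m_F\ge5$ as in §5.2. Both cases are settled.

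For $n=6$, the condition $m_F\geq6$ settles $S$ by (5.2) and (5.3). Otherwise consider the stabilizer $SL(F_+)\times SL(F_-)$, with $\dim F_\pm=3$. By duality let $k_F\ge l_F$.

- The case $k_F\le2$ contradicts (R2)(iii).
- For $k_F=3$, the ratio of the two volume forms on $U_F$ is a nonconstant invariant, contradicting (R1).
- For $(k_F,l_F)=(4,1)$, the two volume forms define two vectors of $U_F$ up to a common scalar. The ratio of the values of the covector on them is a nonconstant invariant.
- The cases $(4,0)$ and $(5,0)$ contradict (R4).

**The class $\Lambda^2$, $n\geq4$.** If $m_F\ge4$, then $F$ gives at least $\frac2n\|\mathfrak s\|\ge2\nu$, so $\delta_S\geq0$. Equality with $\beta_S\ne0$ requires $F$ to have two weights, each of multiplicity $n/2$, and requires $m_A=2$. The weights on that summand are then symmetric, and the table forces the middle one to vanish. So $S$ is settled, and we may assume that $m_F\le3$.

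If $c_A=2$, then $c_F=3$ by (R2)(i). Indeed, a generic frame of $A$ is fixed by a standard $SL_2$, except for a pencil $\omega_t$ with $n$ odd. In that case take $\varphi(t)\in\ker\omega_t$ and $v(t)=\omega_{t'}\varphi(t)$, with $t'\ne t$.

*Let $n\ge6$.* Then (R1) forces $c_A=2$, $n=6$ and $k_Al_A=k_Fl_F=0$. The stabilizer $SL_2^3$ contradicts (R4).

From now on write $u=u_1\ge v=u_2$.

*Let $n=5$.* Here $\|\mathfrak s\|=8u+4v$, and on $A$ we have
$$g_1=u+v,\qquad g_2=u,\qquad g_3\ge v,\qquad g_3+g_4\ge u.$$
A summand $(10,b)$ gives at least $6u+2v$, $8u+3v$ or $10u+4v$, according as $b=2$, $b=3$ or $b\ge4$. The types $(5,1)$ and $(5,2)$ give at least $u+v$ and $2u+v$. So $\delta_S>0$ unless the summands of $S$ are

- **(I)** $(10,3)$ alone, or
- **(II)** $(10,2)$ and $(5,3)$.

*Let $n=4$.* Here $\|\mathfrak s\|=6u+2v$, $g_1=u+v$ and $g_2=u-v$. The orthogonal bound settles $m_A\ge5$. If $m_A=4$, then $F$ occurs by (R2), and $(\frac{16}3u+\frac43v)+(u+v)>\|\mathfrak s\|$.

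If $m_A=3$, then $A$ gives at least $4u+2v$, so $m_F=3$ settles $S$. Otherwise $c_A=3$, and $c_F=2$ by (R2)(ii). We show that this is impossible. The stabilizer of $W$ is $Spin(W)\cdot Spin(W^\perp)$, acting on $F$ as $SO_4$, and the frame of $F$ spans a nondegenerate plane $\Pi$.

- If $K_A$ has codimension $9$, then $K_1\supset GL(W)$, and $SO(\Pi^\perp)$ fixes the generic point of $\hat S/K$.
- Otherwise $K_A$ has codimension at least $11$. Since $\dim S=15$, we have $K=K_A\times K_F$, with $K_F$ the full stabilizer of $\Pi$. Then a torus of $Spin(W^\perp)$ fixes the generic point.

Both contradict Proposition 4.4.

If $m_A=2$, then $A$ gives at least $4u$, and $m_F=3$. Three summands $(4,1)$ settle $S$.

Suppose that the summands of class $F$ are $(4,2)$ and $(4,1)$. They give at least $3u+v$, so $\delta_S\geq u-v$. Equality with $\beta_S\ne0$ forces $\beta\neq0$ on the $SL_2$ of the summand $(4,2)$, which receives its full norm from that summand.

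This $SL_2$ acts on another summand. Otherwise make $(4,2)$ a class by itself. Finiteness of the stabilizer of $x$ shows that its frame is a plane $\Pi$ with $SL(\Pi)\subset K_1$. Then $S\times SL(\Pi)$ contains an $SL_2$ that fixes the first two frames and acts on $F$ as $2+2$. As in (R2)(ii), this contradicts Lemma 4.2(2).

Hence this $SL_2$ has positive balance whenever $\beta$ is nonzero on it. So if all balances vanish, then $\beta_S=0$, and the summands led by $S$ have trace zero. This is all we need.

The remaining possibility is

- **(III)** $S=SL_4$, with summands $(6,2)$ and $(4,3)$.

### 5.4. The three remaining configurations

We now modify the shares. In the summand of type $(10,3)$, $(5,3)$ or $(4,3)$ of (I), (II) or (III), give the three-dimensional factor $S'$ only $\tau=\frac23$, $\frac34$ or $\frac12$ respectively. In (III), if $S'=SL_3$ has just one other summand and that summand has type $(3,2)$, give its $SL_2$ only $\tau=\frac12$. Call all these summands *special*.

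By the table, the total share of $S$ is at least
$$\tfrac{25}3u+\tfrac{11}3v,\qquad 9u+3v,\qquad 7u+v$$
in the three cases. So $\delta_S\ge0$, with equality only if $u=v$.

Consider the factors whose shares were lowered. A non-standard one still has positive balance when $\beta$ is nonzero on it. Indeed, either it acts on the special summand as $SO_3$ and receives at least $2$, or it receives more than $\frac12$ from a non-standard class.

A standard $SL_3$ receives at least $\frac14,\frac13,\frac12,\frac23$ from a non-special summand with $b=1$, $b=2$, $b=3$, $b\ge4$. A standard $SL_2$ receives at least $\frac12$ from every summand, and at least $\frac34$ from a non-special one with $b\ge3$.

In (II) and (III), terminality supplies the missing share, also for the $SL_2$. In (I), the other summands of $S'$ have total multiplicity at least two, since otherwise the model would have a direct factor with $\dim V<\dim G$. So all balances are nonnegative, and $\varepsilon\ge0$.

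Suppose now that $\varepsilon(\beta)=0$. Then all balances vanish, and every minimum in the table is attained. Up to shifts, this gives numbers $y_1\ge y_2\ge y_3$ as follows.

In **(I)** and **(II)**, the weights on $F$ are $(y_1,y_1,y_2,y_3,y_3)$. The cocharacter $\beta$ vanishes on the second factor of the summand $(10,b)$, and the middle weight of that summand is zero. In (II) the weights of $S'$, on $B^*$, are $(y_1,y_2,y_3)$. If they are not all equal, then $S'=SL_3$ has exactly one other summand, of type $(3,1)$ and with middle weight zero.

In **(III)**, the weights on $F$ are $(y_1,y_1,y_3,y_3)$ and those of $S'$ are $(y_1,y_2,y_3)$. The summand $(6,2)$ behaves like $(10,b)$ above. If $y_1>y_3$, then $S'$ is a standard $SL_3$ whose other summands give it exactly $\frac12$. Terminality and the equality case of (5.1) leave three possibilities.

1. There are two summands $(3,1)$, each with middle weight zero.
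2. There is a chain of summands $(3,3)$, possibly empty, ending in a second configuration (III). The same weights are carried along the chain, up to duality.
3. There is a special summand $(3,2)$.

In the third case we claim that $\beta$ vanishes on the $SL_2$, so that the middle weight of the summand $(3,2)$ is zero.

First note that in (III) we have $k_Al_A=0$, and $K$ acts irreducibly on the plane $W$. Otherwise the connected generic stabilizer on $GL(A)/K_A$ lies in $SL_2\times SL_2$. That group has no open orbit on $\mathrm{Gr}(2,F)$. So $k_Fl_F=0$, contradicting (R4).

If $\beta\neq0$ on the $SL_2$, its other summands give it exactly $\frac12$. So the branch attached to $F$ is one of
$$(4,3),(3,2),(2,1)\qquad\text{or}\qquad(4,3),(3,2),(2,2),\dots,(2,2),(2,3),(3,4),$$
the second ending in another configuration (III).

Apply Proposition 4.4 to the one or two factors $SL_4$. For $\hat G$ the branch is a direct factor. So it accounts for the codimension $\dim V_{\rm branch}-\dim G_{\rm branch}$ in $K$, which is $6$ or $13$. The part of $K$ in the groups $GL(A)$ therefore has codimension $15-6=9$ or $30-13=17$. Since $\dim\mathrm{Gr}(2,6)=8$, it induces a subgroup of codimension one in $GL_2$ or $GL_2\times GL_2$ containing the centre. Such a subgroup is reducible on one of the planes. This contradiction proves the claim.

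In every case, the restriction of $\beta$ to the factors and summands just listed is a linear function of $(y_1-y_2,\,y_2-y_3)$. All its roots and weights have the form $y_i-y_j$, and $-w_0$ exchanges the two parameters. These restrictions are disjoint from one another and from the rest of $\beta$. The rest has trace zero on all summands, so it lies in $[\mathfrak g,\mathfrak g]$.

Let $\beta_j^\pm$ correspond to the parameters $(1,0)$ and $(0,1)$, keeping only those cones that contain a nonzero zero of $\varepsilon$. On such a cone $\varepsilon$ is linear and symmetric, so it vanishes identically. This proves Proposition 5.1. ∎

## 6. Terminal models

Choose a rational Weyl-invariant inner product on cocharacters for which the factors and the coordinate tori are mutually orthogonal.

We recall the Kirwan–Ness stratification [Hos] and its local cohomology [Tel, §2]. Let a reductive group $L$ act on a vector space $Z$, with rational character $\eta$. The unstable locus has finitely many smooth strata
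$$L\times_{P_\gamma}\big((Z^\gamma)^{ss}\times Z_{>0}\big).$$
Here subscripts refer to the weights of $\gamma$, and semistability is taken for $L^\gamma$ and the character $\eta+(\gamma,\cdot)$. For a nonempty stratum,
$$\eta+(\gamma,\cdot)\ \text{ vanishes on every cocharacter acting trivially on }Z^\gamma.\tag{6.1}$$
Let $N=Z_{<0}/\mathfrak l_{<0}$ be the normal bundle. For an $L$-module $E$, the invariant local cohomology of $E\otimes\mathcal O$ along the stratum has a filtration with associated graded
$$R\Gamma\big((Z^\gamma)^{ss},\,E\otimes\det N\otimes\operatorname{Sym}N\otimes\operatorname{Sym}Z_{>0}^*\otimes\Lambda^\bullet\mathfrak l_{>0}^*\big)^{L^\gamma}[-\operatorname{rk}N].\tag{6.2}$$
The last three tensor factors have only negative $\gamma$-weights, apart from the constants.

**Lemma 6.1.** *Let $\mathbb V^{us}$ be the $\theta$-unstable locus. Then $H^i_{\mathbb V^{us}}(\mathbb V,\Lambda^s\mathfrak g\otimes\mathcal O)^G=0$ for $i>s$.*

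*Proof.* We have $\theta(\beta_j^+)=-\theta(\beta_j^-)$. When this is nonzero, let $\beta_j$ be the member of the pair with $\theta(\beta_j)<0$. For a set $J$ of such indices, let $\beta_J=\sum_{j\in J}\beta_j$, with centralizer $L_J$ and fixed space $\mathbb V_J$. Put
$$\theta_J=\theta-\sum_{j\in J}\frac{\theta(\beta_j)}{(\beta_j,\beta_j)}(\beta_j,\cdot),\qquad E^s_J=\Lambda^s\mathfrak l_J\otimes(\det\mathfrak g_{>0})^{2}\otimes\det\mathbb V_{<0},$$
where subscripts refer to $\beta_J$.

We show, by descending induction on $J$, that the invariant local cohomology of $E_J^s$ along the $\theta_J$-unstable locus of $\mathbb V_J$ vanishes in degrees above $s$. Since $\mathbb V_J$ is affine, the same vanishing then holds for cohomology on $\mathbb V_J^{ss}$. The case $J=\emptyset$ is the lemma.

Let $\gamma$, dominant for $L_J$, label a nonempty stratum, and let $t>0$ be small. Adding up weights shows that all $\gamma$-weights in (6.2) are at most $-\varepsilon(\beta_J+t\gamma)/t$. So the stratum contributes only if $\varepsilon(\beta_J+t\gamma)=0$.

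In that case Proposition 5.1 gives $\gamma=\gamma_0+\sum\gamma_j$, with $\gamma_j$ in the span of $\beta_j^\pm$. By disjointness $\gamma_0$ acts trivially on $\mathbb V_J^\gamma$, and $\theta_J(\gamma_0)=0$. So (6.1) gives $\gamma_0=0$.

Suppose that the $j$-th component of $\beta_J+t\gamma$ is interior to its cone. Then both $\beta_j^\pm$ act trivially on $\mathbb V_J^\gamma$. For $\sigma=\beta_j^++\beta_j^-$, condition (6.1) gives
$$(\gamma_j,\sigma)=-\theta_J(\sigma)\le0 .$$
This is impossible for $j\notin J$, since $\gamma_j$ then lies in the open cone. It is also impossible for $j\in J$, since $\gamma_j$ is then orthogonal to $\beta_j$ and has positive coefficient on the other generator.

So each component lies on an edge of its cone. By (6.1), $\gamma$ is a positive combination of certain $\beta_j$ with $j\notin J$, and $\theta_J+(\gamma,\cdot)=\theta_{J'}$ for some $J'\supsetneq J$.

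Let $d=\dim(\mathfrak l_J)_{>0}$. By Proposition 5.1(1), each $\beta_j$ has as many nonzero weights on $V$ as on $\mathfrak g$. Hence $\operatorname{rk}N=d$, and the weight zero part of (6.2) is
$$R\Gamma(\mathbb V_{J'}^{ss},E_{J'}^{s-d})^{L_{J'}}[-d].$$
By induction it has no cohomology above degree $s$. ∎

**Proposition 6.2.** *The $\theta$-semistable locus of $\mu^{-1}(0)$ is $Gx$.*

*Proof.* Let $\mathcal K$ be the Koszul complex of $\mu$, with $\Lambda^s\mathfrak g\otimes\mathcal O$ in degree $-s$. By Lemma 6.1, $\mathbb H^1_{\mathbb V^{us}}(\mathcal K)^G=0$. So the map
$$\mathbb C[\mu^{-1}(0)]^G=\mathbb H^0(\mathbb V,\mathcal K)^G\longrightarrow\mathbb H^0(\mathbb V^{ss},\mathcal K)^G$$
is surjective.

The orbit $Gx$ is closed in the semistable locus, by stability. It is open in $\mu^{-1}(0)$, because $\mu$ is submersive at $x$ and $\dim G=\dim V$. So some invariant polynomial equals $1$ on $Gx$ and $0$ on the other semistable points of $\mu^{-1}(0)$. Both sets are stable under scaling. By continuity at the origin, the second set is empty. ∎

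The antilinear map $(v,\xi)\mapsto(\bar\xi,-\bar v)$ shows that the $(-\theta)$-semistable locus of $\mu^{-1}(0)$ is also one orbit with finite stabilizers.

We need the following consequence of [MN, Thms. 1.1(i) and 1.2]. A module is $\theta$-equivariant if the operators $\delta_X+\frac12\operatorname{tr}_VX-\theta(X)$ integrate to a compatible $G$-action.

**Theorem 6.3** (McGerty–Nevins). *Suppose that $\varepsilon\ge0$. For one of the two signs, every $\theta$-equivariant $\mathcal W$-module with $(\pm\theta)$-unstable characteristic variety has no nonzero invariants.*

Their hypothesis is that, on each Kirwan–Ness cocharacter $\gamma$, the twisting character avoids a certain subset of $\frac12\varepsilon(\gamma)+\mathbb Z_{\ge0}$. For one of the two stability conditions $\pm\theta$, the twisting character is negative on all these $\gamma$. So the hypothesis holds.

*Proof of Theorem 2.1.* By Propositions 3.3 and 6.2, it remains to show that $\mathcal A_\theta=\mathbb C$ in the terminal model. Use the sign given by Theorem 6.3.

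The fibre $\mu^{-1}(0)$ is smooth along its unique semistable orbit, so $\mathcal W/I_\theta$ has multiplicity at most one there. The simple quotient $P$ has a nonzero invariant, so its characteristic variety contains that orbit. The kernel of $\mathcal W/I_\theta\to P$ therefore has unstable characteristic variety, and has no invariants.

Thus $\mathcal A_\theta=P^G$, which is a simple $\mathcal W^G$-module. So $\mathcal A_\theta$ is a division algebra of countable dimension over $\mathbb C$, and it equals $\mathbb C$. ∎
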